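\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\cic}{C^{\infty}_c}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\nH}{\nabla_{\!H}}
\newcommand{\sph}{\mathrm{S}}

\begin{document}

\title[Geometric Hardy inequalities via horizontal lines]{Geometric Hardy inequalities on the Heisenberg groups via horizontal lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^p$-Hardy inequalities with distance to the boundary due to Barbatis, Chatzakou and Tertikas. In a stratified group of step two, the Carnot-Carath\'eodory distance to the boundary of a convex domain has convex superlevel sets. Averaging over horizontal lines turns this into superharmonicity. The inequality for the gauge distance in $\Hei^n$ then follows from a pointwise comparison of weights. No formula for either distance to the boundary is needed, and both inequalities are obtained on every convex domain, for every $p>1$, with the sharp constant $((p-1)/p)^p$. We also recover the results for the Euclidean distance on convex domains and on tori.
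\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$. Hardy's inequality on the half-line extends, with the same sharp constant, to any convex domain $\Omega\subsetneq\R^n$: if $d$ is the distance to $\partial\Omega$, then
\[
\int_\Omega|\nabla u|^p\rd x\geq\Big(\frac{p-1}{p}\Big)^p\int_\Omega\frac{|u|^p}{d^p}\rd x,\qquad u\in\cic(\Omega),
\]
see \cite{MS97}. It was shown in \cite{BFT04} that the superharmonicity of $d$ is all that is needed for this inequality.

In the subelliptic setting, where the subject goes back to \cite{GL90}, the natural analogue is
\begin{equation}\label{H}
\int_\Omega|\nH u|^p\rd\xi\geq\Big(\frac{p-1}{p}\Big)^p\int_\Omega\frac{|\nH d|^p}{d^p}\,|u|^p\rd\xi,\qquad u\in\cic(\Omega),
\end{equation}
with $\nH$ the horizontal gradient. There are now several candidates for $d$: the Euclidean distance $d_E$ to the boundary, the Carnot-Carath\'eodory distance $d_\rho$ and, in the Heisenberg group $\Hei^n$, the distance $d_N$ induced by the gauge
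\[
N(z,t)=(|z|^4+t^2)^{1/4},\qquad (z,t)\in\R^{2n}\times\R .
\]
The Euclidean distance was treated by Larson \cite{Lar16} and by Ruzhansky, Sabitbek and Suragan \cite{RSS20}; see also \cite{Rus18} for related inequalities on polytopes.

Barbatis, Chatzakou and Tertikas \cite{BCT} established \eqref{H} for all three distances. For $d_N$ and $d_\rho$ they find the distance to the boundary of a half-space in terms of the root of a cubic or transcendental equation, and determine the sign of its horizontal $p$-Laplacian by differentiation. They then glue half-spaces into polytopes by an analysis of the interfaces and, for $d_\rho$, approximate bounded convex domains by polytopes.

Our purpose is to prove their four main theorems without these steps. The statements below are lettered as in \cite{BCT}, and each contains its counterpart there. Convexity is always meant in the Euclidean sense, in exponential coordinates.

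\medskip\noindent
{\bf Theorem A.} {\it Let $p>1$, $R>a>0$ and $T=\{(z,t)\in\Hei^n:(|z|-R)^2+t^2<a^2\}$. Suppose that
\[
{\rm (i)}\quad R\geq a+\Big(\frac{(2n-1)a}{4}\Big)^{1/3},\qquad\qquad{\rm (ii)}\quad R\geq(2n+p-2)\,a .
\]
Then $\Delta_{p,H}d_E\leq0$ weakly in $T$, and \eqref{H} holds on $T$ with $d=d_E$. The constant is sharp.}

\medskip
In \cite{BCT} condition (ii) reads $R\geq\beta(p,n)a$, where $\beta(p,n)$ is defined by cases and is never smaller than $2n+p-2$.

\medskip\noindent
{\bf Theorem B.} {\it Let $p>1$ and let $\Omega\subsetneq\Hei^n$ be a convex domain. Then \eqref{H} holds with $d=d_N$, and the constant is sharp.}

\medskip
This was proved in \cite{BCT} for half-spaces and, when $p=2$, for bounded convex polytopes.

\medskip\noindent
{\bf Theorem C.} {\it Let $p>1$, let $G$ be a stratified group of step two and let $\Omega\subsetneq G$ be a convex domain. Then $\Delta_{p,H}d_\rho\leq0$ weakly in $\Omega$, and
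\[
\int_\Omega|\nH u|^p\rd\xi\geq\Big(\frac{p-1}{p}\Big)^p\int_\Omega\frac{|u|^p}{d_\rho^p}\rd\xi,\qquad u\in\cic(\Omega).
\]
The constant is sharp.}

\medskip
In \cite{BCT} the group is $\Hei^n$, the domain is bounded or a half-space, and sharpness is shown for half-spaces.

\medskip\noindent
{\bf Theorem D.} {\it Let $p$, $G$ and $\Omega$ be as in Theorem C. Then $d_E$ is weakly $H$-concave, $\Delta_{p,H}d_E\leq0$ weakly in $\Omega$, and \eqref{H} holds with $d=d_E$. The constant is sharp.}

\medskip
The central result is Theorem C, and its proof rests on two observations. First, right translations are affine in step two, so the sets $\{d_\rho\geq r\}$ are convex. Second, the sign of the derivative of $d_\rho$ is therefore non-increasing along horizontal lines, and the average of this statement over all directions is exactly $\Delta_Hd_\rho\leq0$. The same average gives Theorem D. Theorem B follows from Theorem C because $|\nH d_N|/d_N\leq1/d_\rho$ in any open set. The explicit formulas of \cite{BCT}, and the superharmonicity of $d_N$ which serves there as an intermediate step, are neither used nor reproved.

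Several ingredients come from earlier work. The passage from superharmonicity to \eqref{H} is that of \cite{BFT04,RSS20,BCT}. Averaging over lines is Davies' approach to Hardy inequalities \cite{Dav84}; horizontal lines are used for Hardy inequalities with a mean distance in \cite{PRS19,FLS}, and for the perimeter in \cite{Mon05}. The link between convex level sets and the sign of the horizontal curvature is known in $\Hei^1$, for $C^2$ functions \cite{CCP08} and in the viscosity sense \cite{KLZZ}; Lemma \ref{lem:lines}(a) is a distributional statement of that kind. The curves which compare the two weights are those of Kor\'anyi and Reimann \cite{KR87}, see also \cite{BT02}. For the torus we regroup the computation of \cite{BCT}.

\section{Three general results on groups of step two}

In exponential coordinates a stratified group of step two is $G=\R^m\times\R^k$, with product
\[
(z,t)(z',t')=\big(z+z',\,t+t'+B(z,z')\big)
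\]
and dilations $\delta_\lambda(z,t)=(\lambda z,\lambda^2t)$. Here $B$ is bilinear and skew-symmetric, and its values span $\R^k$. Two consequences of this formula will be essential: \emph{each right translation $\xi\mapsto\xi\eta$ is an affine map}, and \emph{each horizontal line $s\mapsto\xi\,(s\theta,0)$, $\theta\in\R^m$, is an affinely parametrised straight line}.

We write $X_\theta$ for the derivative along these lines and $\nH=(X_{e_1},\dots,X_{e_m})$, so that $X_\theta=\theta\cdot\nH$. A Lipschitz curve $(z(s),t(s))$ is horizontal if $\dot t=B(z,\dot z)$ a.e., and its length is $\int|\dot z|\rd s$. Let $\rho(\eta)$ be the least length of a horizontal curve from $0$ to $\eta$. Then $\rho(z,t)\geq|z|$, and $\rho(\xi^{-1}\xi')$ is the Carnot-Carath\'eodory distance. It is a geodesic distance, its balls are bounded, and on bounded sets it dominates a multiple of the Euclidean distance; see \cite[Chapter 5]{BLU07}.

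From now on, Lipschitz functions are understood with respect to this distance. By Pansu's theorem \cite{Pa89}, a locally Lipschitz function $f$ satisfies, for a.e.\ $\xi$,
\begin{equation}\label{pansu}
f(\xi\eta)=f(\xi)+\nH f(\xi)\cdot z+o(\rho(\eta))\qquad\text{as }\eta=(z,t)\to0 .
\end{equation}
This gradient is also the distributional one, and it is bounded by the local Lipschitz constant; see \cite{MSC01}.

For a non-empty open set $\Omega\subsetneq G$ and $\xi\in G$ we put
\[
d_E(\xi)=\inf_{\xi'\notin\Omega}|\xi-\xi'|,\qquad d_\rho(\xi)=\inf\{\rho(\eta):\xi\eta\notin\Omega\},
\]
and in $\Hei^n$ we define $d_N$ by replacing $\rho$ with $N$. Since balls are connected, these functions agree in $\Omega$ with the corresponding distances to $\partial\Omega$. If $\Omega$ is convex then $d_E$ is concave in $\Omega$, being the infimum of the distances to the supporting hyperplanes, each of which is affine there.

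Let $\Delta_{p,H}f={\rm div}_H(|\nH f|^{p-2}\nH f)$ and $\Delta_H=\Delta_{2,H}$. We say that $\Delta_{p,H}d\leq0$ weakly in $\Omega$ if
\begin{equation}\label{super}
\int_\Omega|\nH d|^{p-2}\,\nH d\cdot\nH\phi\rd\xi\geq0
\end{equation}
for all Lipschitz $\phi\geq0$ with compact support in $\Omega$.

\begin{proposition}\label{prop:hardy}
If $d>0$ is locally Lipschitz and $\Delta_{p,H}d\leq0$ weakly in $\Omega$, then \eqref{H} holds.
\end{proposition}

\begin{proof}
Let $I$ be the integral on the right of \eqref{H}. Taking $\phi=|u|^pd^{1-p}$ in \eqref{super} and using H\"older's inequality, we find
\[
(p-1)I\leq p\int_\Omega\frac{|\nH d|^{p-1}}{d^{p-1}}|u|^{p-1}|\nH u|\rd\xi\leq p\,I^{1-1/p}\|\nH u\|_p .\qedhere
\]
\end{proof}

The next lemma is our main tool.

\begin{lemma}\label{lem:lines}
Let $\Omega\subset G$ be open and convex and let $d$ be locally Lipschitz in $\Omega$. Suppose that either
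\begin{itemize}
\item[(a)] all the sets $\{d\geq r\}$ are convex and $|\nH d|=1$ a.e., or
\item[(b)] $d$ is concave.
\end{itemize}
Then $\Delta_{p,H}d\leq0$ weakly in $\Omega$ for every $p>1$.
\end{lemma}

\begin{proof}
In case (a) the integral in \eqref{super} does not depend on $p$, and we set $\ell=1$. In case (b) we set $\ell=p$. Let $\Phi(x)=|x|^{\ell-1}\operatorname{sgn}x$. By rotational symmetry and homogeneity there is $c>0$ with
\[
\int_{\sph^{m-1}}\Phi(\theta\cdot v)\,\theta\rd\theta=c\,|v|^{\ell-2}v,\qquad v\in\R^m,
\]
the right side being read as $0$ at $v=0$. So $c$ times the integral in \eqref{super} equals
\[
\int_{\sph^{m-1}}\int_\Omega\Phi(X_\theta d)\,X_\theta\phi\rd\xi\rd\theta .
\]
For fixed $\theta$ use the coordinates $\xi=(w,t)(s\theta,0)$, $w\perp\theta$, whose Jacobian is $1$. The inner integral becomes an integral, over the horizontal lines of direction $\theta$, of
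\begin{equation}\label{line}
\int\Phi(f'(s))\,\varphi'(s)\rd s .
\end{equation}
Here $f$ and $\varphi$ are the restrictions of $d$ and $\phi$ to the interval in which the line meets $\Omega$. Since $\varphi\geq0$ has compact support, \eqref{line} is non-negative as soon as $\Phi(f')$ is non-increasing off a null set.

In case (b) this holds because $f$ is concave. In case (a), Fubini's theorem gives $f'\neq0$ a.e.\ on almost every line, for a.e.\ $\theta$. Moreover $f'(s_1)<0<f'(s_2)$ is impossible for $s_1<s_2$: the minimum of $f$ on $[s_1,s_2]$ would be less than both $f(s_1)$ and $f(s_2)$, whereas the superlevel sets of $f$ are intervals. Hence $\Phi(f')=\operatorname{sgn}f'$ is non-increasing off a null set.
\end{proof}

All our sharpness assertions come from the following result. The test functions are the usual ones, as in \cite{BFT04,BCT}, but no lower bound on $|\nH d|$ is assumed.

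\begin{proposition}\label{prop:sharp}
Let $d\geq0$ be locally Lipschitz on $G$, and let $\Omega=\{d>0\}$ and its complement both have positive measure. Suppose that for every Euclidean ball $K$ the set $K_\epsilon=K\cap\{0<d<\epsilon\}$ satisfies
\begin{equation}\label{vol}
|K_\epsilon|=O(\epsilon)\qquad\text{as }\epsilon\to0 .
\end{equation}
Then \eqref{H} fails with any larger constant. These hypotheses hold for $d_E$ and $d_\rho$ on any convex domain $\Omega\subsetneq G$.
\end{proposition}

\begin{proof}
Suppose that \eqref{H} holds with constant $\gamma^p$, where $\gamma>(p-1)/p$. By mollification it holds for Lipschitz functions with compact support in $\Omega$. Let $\psi\in\cic(G)$ and $(p-1)/p<\alpha<\gamma$. By \eqref{vol}, $M_\alpha=\|\psi\,d^{\alpha-1}\nH d\|_{L^p(\Omega)}$ is finite. Testing with $\psi\,(d^\alpha-\epsilon)_+$ and letting $\epsilon\to0$ gives
\[
\gamma M_\alpha\leq\alpha M_\alpha+\|d^\alpha\nH\psi\|_p .
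\]
Thus $M_\alpha$ stays bounded as $\alpha\downarrow(p-1)/p$, and by Fatou's lemma $|\nH d|^p/d$ is integrable on $K\cap\Omega$ for every $K$. It follows that $\int_{K_\epsilon}|\nH d|^p\rd\xi=o(\epsilon)$, and so
\[
\int_K\big|\nH\min(d/\epsilon,1)\big|\rd\xi\leq\frac1\epsilon\,|K_\epsilon|^{1-1/p}\Big(\int_{K_\epsilon}|\nH d|^p\rd\xi\Big)^{1/p}\longrightarrow0 .
\]
Since $\min(d/\epsilon,1)\to1_\Omega$ in $L^1_{\rm loc}$, the distribution $1_\Omega$ is annihilated by the fields $X_\theta$, hence also by their commutators. It is therefore constant, a contradiction.

Now let $\Omega\subsetneq G$ be convex. Its complement contains a half-space. We may assume that $K$ is centred at a point $\xi_0\in\Omega$. By concavity, the homothety with centre $\xi_0$ and ratio $\lambda=1-\epsilon/d_E(\xi_0)$ maps $K\cap\Omega$ into $K\cap\{d_E\geq\epsilon\}$. So for $d=d_E$ we have $|K_\epsilon|\leq(1-\lambda^{m+k})|K\cap\Omega|=O(\epsilon)$. The case $d=d_\rho$ follows, as $d_E\leq C_Kd_\rho$ on $K$.
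\end{proof}

\section{Hardy inequalities on the Heisenberg group}

The group $\Hei^n$ corresponds to $m=2n$, $k=1$ and $B(z,z')=2Jz\cdot z'$, where $J(x,y)=(y,-x)$ for $x,y\in\R^n$. Thus
\[
\nH=\nabla_z+2Jz\,\partial_t .
\]
The convention with the opposite sign of $B$ is reduced to this one by $t\mapsto-t$.

\subsection{The Euclidean distance on a torus}

\begin{proof}[Proof of Theorem A]
Write $z=r\omega$ with $|\omega|=1$, and set
\[
q=\sqrt{(r-R)^2+t^2},\qquad c=\frac{r-R}{q},\qquad s=\frac tq .
\]
Then $d_E=a-q$ in $T$. Where $q>0$ we have $c_r=s^2/q$, $c_t=s_r=-cs/q$, $s_t=c^2/q$ and $\nH q=c\,\omega+2rs\,J\omega$. Hence $A:=|\nH q|^2=c^2+4r^2s^2$ is positive, and
\begin{align*}
q\,\Delta_Hq&=s^2+4r^2c^2+(2n-1)\frac{r-R}{r},\\
\frac q2\,\nH q\cdot\nH A&=\frac q2\,(cA_r+4r^2sA_t)=(1-4r^2)^2c^2s^2+4r(r-R)s^2 .
\end{align*}
Insert these in $\Delta_{p,H}q=A^{(p-4)/2}\big(A\,\Delta_Hq+\frac{p-2}{2}\nH q\cdot\nH A\big)$. Using the identity
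\[
A\,(s^2+4r^2c^2)=4r^2+(1-4r^2)^2c^2s^2
\]
and $c^2+s^2=1$, we obtain
\begin{align*}
q\,A^{(4-p)/2}\Delta_{p,H}q={}&(p-1)(1-4r^2)^2c^2s^2+\frac{c^2}{r}\big[4r^3+(2n-1)(r-R)\big]\\
&+4rs^2\big[r+(2n+p-3)(r-R)\big].
\end{align*}
In $T$ we have $r>R-a$, so the two square brackets are positive by (i) and (ii) respectively. Thus $\Delta_{p,H}q\geq0$ in $T\cap\{q>0\}$.

Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $\phi$ as in \eqref{super}, multiply the last inequality by $\phi\,\chi(q/\epsilon)$ and integrate by parts. This gives
\[
\int_T\chi(q/\epsilon)\,|\nH d_E|^{p-2}\nH d_E\cdot\nH\phi\rd\xi\geq\frac1\epsilon\int_T\phi\,\chi'(q/\epsilon)\,|\nH q|^p\rd\xi\geq0 .
\]
Letting $\epsilon\to0$ we get \eqref{super}, and Proposition \ref{prop:hardy} gives \eqref{H}. The shell $\{a-\epsilon<q<a\}$ has volume $O(\epsilon)$, so the constant is sharp by Proposition \ref{prop:sharp}.
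\end{proof}

\subsection{The Carnot-Carath\'eodory distance}

The argument here applies without change to any group $G$ of step two.

\begin{proof}[Proof of Theorem C]
For $r>0$, the inequality $d_\rho(\xi)\geq r$ means that $\xi\eta\in\Omega$ whenever $\rho(\eta)<r$. That is,
\[
\{d_\rho\geq r\}=\bigcap_{\rho(\eta)<r}\Omega\,\eta^{-1}.
\]
Each set $\Omega\,\eta^{-1}$ is an affine image of $\Omega$, so the intersection is convex.

Next, $|\nH d_\rho|=1$ a.e.\ in $\Omega$. This is the eikonal equation of \cite{MSC01}, whose short proof we recall. Since $d_\rho$ is $1$-Lipschitz, $|\nH d_\rho|\leq1$. Let \eqref{pansu} hold at $\xi\in\Omega$, and let $s\mapsto\xi\eta_s$ be a unit speed geodesic from $\xi$ to a nearest point of the complement. Then $\rho(\eta_s)=s$ and
\[
s\leq d_\rho(\xi)-d_\rho(\xi\eta_s)\leq|\nH d_\rho(\xi)|\,s+o(s),
\]
which gives the reverse inequality.

Lemma \ref{lem:lines}(a) now shows that $\Delta_{p,H}d_\rho\leq0$. The Hardy inequality and its sharpness follow from Propositions \ref{prop:hardy} and \ref{prop:sharp}.
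\end{proof}

\subsection{The gauge distance}

From $\nH N^4=4|z|^2z+4t\,Jz$ we get $|\nH N|=|z|/N\leq1$ away from the origin. Hence $N$ is $1$-Lipschitz, and so is $d_N$, which is an infimum of left translates of $N$.

\begin{lemma}\label{lem:compare}
In any non-empty open set $\Omega\subsetneq\Hei^n$ we have
\[
\frac{|\nH d_N|}{d_N}\leq\frac1{d_\rho}\qquad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Let $\xi\in\Omega$ be a point at which $d_N$ satisfies \eqref{pansu}. Choose $\xi'\notin\Omega$ such that $\eta=(z,t)=\xi'^{-1}\xi$ has $N(\eta)=d_N(\xi)$. The function $N(\xi'^{-1}\,\cdot\,)-d_N$ is non-negative and vanishes at $\xi$, so its horizontal derivatives vanish there. Therefore
\[
\frac{|\nH d_N(\xi)|}{d_N(\xi)}=\frac{|\nH N(\eta)|}{N(\eta)}=\frac{|z|}{N(\eta)^2}.
\]
If $z=0$ we are done. Otherwise let $\kappa=t/|z|^2$ and consider the spiral
\[
z(s)=s\,e^{\kappa(\log s)J}z,\qquad t(s)=s^2t,\qquad 0<s\leq1,
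\]
which runs from $0$ to $\eta$. Since $s\dot z(s)=z(s)+\kappa Jz(s)$ and $|z(s)|=s|z|$, we have
\[
2Jz(s)\cdot\dot z(s)=2\kappa s|z|^2=\dot t(s),\qquad|\dot z(s)|=|z|\sqrt{1+\kappa^2}=\frac{N(\eta)^2}{|z|}.
\]
So the spiral is horizontal, and $d_\rho(\xi)\leq\rho(\eta)\leq N(\eta)^2/|z|$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The inequality follows from Theorem C and Lemma \ref{lem:compare}. By homogeneity $\rho\leq CN$, hence $d_\rho\leq Cd_N$. Thus $d_N$ inherits \eqref{vol} from $d_\rho$, and Proposition \ref{prop:sharp} gives the sharpness.
\end{proof}

\section{The Euclidean distance on stratified groups of step two}

Following \cite{DGN03,LMS04}, a function $d$ on a convex set $\Omega\subset G$ is called weakly $H$-concave if
\[
d\big(\xi\,\delta_\lambda(\xi^{-1}\xi')\big)\geq(1-\lambda)d(\xi)+\lambda d(\xi'),\qquad0\leq\lambda\leq1,
\]
for all $\xi,\xi'\in\Omega$ such that $\xi^{-1}\xi'$ has the form $(v,0)$.

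\begin{proof}[Proof of Theorem D]
For such points, $\xi\,\delta_\lambda(\xi^{-1}\xi')=\xi\,(\lambda v,0)=(1-\lambda)\xi+\lambda\xi'$. So, as in \cite{BCT}, the weak $H$-concavity of $d_E$ is a consequence of its concavity. Lemma \ref{lem:lines}(b) gives $\Delta_{p,H}d_E\leq0$, and Propositions \ref{prop:hardy} and \ref{prop:sharp} give \eqref{H} and its sharpness.
\end{proof}

\begin{remark}
The inequality in Theorem D can also be deduced from Theorem C. By concavity, the horizontal line issuing from $\xi$ in the direction $-\nH d_E(\xi)$ leaves $\Omega$ within length $d_E(\xi)/|\nH d_E(\xi)|$. Hence $|\nH d_E|/d_E\leq1/d_\rho$ a.e. On a convex domain the Carnot-Carath\'eodory weight is therefore the largest of the three.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BT02} Z.M. Balogh, J.T. Tyson, \emph{Polar coordinates in Carnot groups}, Math. Z. 241 (2002), 697--730.

\bibitem{BCT} G. Barbatis, M. Chatzakou, A. Tertikas, \emph{Geometric Hardy inequalities on the Heisenberg groups via convexity}, arXiv:2503.08383.

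\bibitem{BFT04} G. Barbatis, S. Filippas, A. Tertikas, \emph{A unified approach to improved $L^p$ Hardy inequalities with best constants}, Trans. Amer. Math. Soc. 356 (2004), 2169--2196.

\bibitem{BLU07} A. Bonfiglioli, E. Lanconelli, F. Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, 2007.

\bibitem{CCP08} A. Calogero, G. Carcano, R. Pini, \emph{On weakly H-quasiconvex functions on the Heisenberg group}, J. Convex Anal. 15 (2008), 753--766.

\bibitem{DGN03} D. Danielli, N. Garofalo, D.-M. Nhieu, \emph{Notions of convexity in Carnot groups}, Comm. Anal. Geom. 11 (2003), 263--341.

\bibitem{Dav84} E.B. Davies, \emph{Some norm bounds and quadratic form inequalities for Schr\"odinger operators. II}, J. Operator Theory 12 (1984), 177--196.

\bibitem{FLS} R.L. Frank, A. Laptev, D. Suragan, \emph{Eigenvalue lower bounds through a generalized inradius}, arXiv:2509.18878.

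\bibitem{GL90} N. Garofalo, E. Lanconelli, \emph{Frequency functions on the Heisenberg group, the uncertainty principle and unique continuation}, Ann. Inst. Fourier 40 (1990), 313--356.

\bibitem{KLZZ} A. Kijowski, Q. Liu, Y. Zhang, X. Zhou, \emph{A second-order operator for horizontal quasiconvexity in the Heisenberg group and application to convexity preserving for horizontal curvature flow}, Discrete Contin. Dyn. Syst. 45 (2025), 3483--3511.

\bibitem{KR87} A. Kor\'anyi, H.M. Reimann, \emph{Horizontal normal vectors and conformal capacity of spherical rings in the Heisenberg group}, Bull. Sci. Math. (2) 111 (1987), 3--21.

\bibitem{Lar16} S. Larson, \emph{Geometric Hardy inequalities for the sub-elliptic Laplacian on convex domains in the Heisenberg group}, Bull. Math. Sci. 6 (2016), 335--352.

\bibitem{LMS04} G. Lu, J.J. Manfredi, B. Stroffolini, \emph{Convex functions on the Heisenberg group}, Calc. Var. Partial Differential Equations 19 (2004), 1--22.

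\bibitem{MS97} T. Matskewich, P.E. Sobolevskii, \emph{The best possible constant in generalized Hardy's inequality for convex domain in $\R^n$}, Nonlinear Anal. 28 (1997), 1601--1610.

\bibitem{Mon05} F. Montefalcone, \emph{Some relations among volume, intrinsic perimeter and one-dimensional restrictions of BV functions in Carnot groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 79--128.

\bibitem{MSC01} R. Monti, F. Serra Cassano, \emph{Surface measures in Carnot-Carath\'eodory spaces}, Calc. Var. Partial Differential Equations 13 (2001), 339--376.

\bibitem{Pa89} P. Pansu, \emph{M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989), 1--60.

\bibitem{PRS19} D. Prandi, L. Rizzi, M. Seri, \emph{A sub-Riemannian Santal\'o formula with applications to isoperimetric inequalities and first Dirichlet eigenvalue of hypoelliptic operators}, J. Differential Geom. 111 (2019), 339--379.

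\bibitem{Rus18} B. Ruszkowski, \emph{Hardy inequalities for the Heisenberg Laplacian on convex bounded polytopes}, arXiv:1606.04252.

\bibitem{RSS20} M. Ruzhansky, B. Sabitbek, D. Suragan, \emph{Geometric Hardy and Hardy-Sobolev inequalities on Heisenberg groups}, Bull. Math. Sci. 10 (2020), 2050016.

\end{thebibliography}

\end{document}
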